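\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the threshold dichotomy for ($\delta$NLS)]{A short proof of scattering and blow-up for low-frequency threshold even solutions to NLS with a repulsive delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

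\begin{abstract}
Gustafson and Inui proved a scattering and blow-up dichotomy for threshold even solutions of the $L^2$-supercritical nonlinear Schr\"odinger equation on the line with a repulsive delta potential, at frequencies $0<\omega\le\gamma^2/4$. We give a short proof that uses neither concentration compactness nor modulation. It rests on a lower bound for localized virial functionals whose error term vanishes to the same order as the main term near the soliton. This bound makes an interaction Morawetz functional monotone at the threshold itself. The endpoint frequency needs no separate treatment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $\gamma<0$ and $p>5$. This paper concerns the Cauchy problem
\begin{equation}\label{NLS}\tag{$\delta$NLS}
 i\partial_tu+\Delta_\gamma u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R).
\end{equation}
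Here $-\Delta_\gamma=-\partial_x^2-\gamma\delta$ is the self-adjoint operator of the form $\|f'\|_{L^2}^2+|\gamma||f(0)|^2$ on $H^1(\R)$. Its domain consists of those $f\in H^1(\R)\cap H^2(\R\setminus\{0\})$ with $f'(0+)-f'(0-)=|\gamma|f(0)$. The mass, the energy and the virial functional are
\begin{align*}
 M(f)&:=\|f\|_{L^2}^2,\\
 E_\gamma(f)&:=\frac12\|f'\|_{L^2}^2+\frac{|\gamma|}2|f(0)|^2-\frac1{p+1}\|f\|_{L^{p+1}}^{p+1},\\
 K_\gamma(f)&:=\|f'\|_{L^2}^2+\frac{|\gamma|}2|f(0)|^2-\frac{p-1}{2(p+1)}\|f\|_{L^{p+1}}^{p+1}.
\end{align*}
Let $Q$ be the positive even $H^1$ solution of $-Q''+Q=Q^p$, and put $Q_\omega(x):=\omega^{1/(p-1)}Q(\sqrt\omega\,x)$.

\begin{definition}
A solution $u$ \emph{scatters} if it is global and $\|u(t)-e^{it\Delta_\gamma}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$ for some $u_\pm\in H^1(\R)$. It \emph{blows up} if its maximal interval of existence is bounded at both ends.
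\end{definition}

For general data, the dynamics below the level of $Q_\omega$ were determined by Ikeda and Inui \cite{IkIn17}, and the dynamics at that level by Ardila and Inui \cite{ArIn22} and Inui \cite{Inu24}. For even data the threshold is higher, and it depends on the size of the frequency \cite{FuJe08,IkIn17}. If $\omega>\gamma^2/4$, it is attained by a standing wave; the threshold solutions are classified in \cite{GuInHigh}. If $\omega\le\gamma^2/4$, it is the level of two copies of $Q_\omega$ placed infinitely far apart, and it is not attained. Gustafson and Inui \cite{GuIn24} showed that in this case the dichotomy between scattering and blow-up persists at the threshold.

Their proof follows the scheme of \cite{DuRo10,DLR22,MMZ,GuIn22}, which is also the basis of recent work on repulsive potentials such as \cite{AMW}. A profile decomposition and the sub-threshold theory show that a non-scattering solution is compact modulo translations. The solution is then modulated around $Q(|x|-y)$, using the coercivity of the linearized operator. The repulsion is extracted from an expansion in $e^{-y}$, which must be carried one order further when $\omega=\gamma^2/4$. Our purpose is to show that none of these steps is needed.

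\subsection{Main result}

\begin{theorem}\label{main}
Let $0<\omega\le\gamma^2/4$, and let $u_0\in H^1(\R)$ be even with
\begin{equation}\label{ME}
 M(u_0)=2M(Q_\omega),\qquad E_\gamma(u_0)\le2E_0(Q_\omega).
\end{equation}
Let $u$ be the solution of \eqref{NLS}.
\begin{enumerate}
\item If $K_\gamma(u_0)>0$, then $u$ scatters.
\item If $K_\gamma(u_0)<0$ and $xu_0\in L^2(\R)$, then $u$ blows up.
\end{enumerate}
\end{theorem}

\begin{remark}
With equality in \eqref{ME}, this is the main theorem of \cite{GuIn24}. Scattering under strict inequality is due to \cite{IkIn17}; we obtain it by the same argument and do not use it. What is new here is the proof. Its only inputs are the four standard facts in Section~\ref{sec:facts}.
\end{remark}

\subsection{Idea of proof}

We take $\omega=1$ and view $u$ as a function on $(0,\infty)$. We follow a single number $\lambda(t)$, a power of $\|u(t)\|_{L^{p+1}}$ normalized so that the soliton has $\lambda=1$. The two cases of the theorem are $\lambda<1$ and $\lambda>1$.

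The difficulty at the threshold is that the virial functional degenerates like $|1-\lambda|$, while the usual localization errors do not. Proposition~\ref{prop:key} removes it. For $\lambda<1$ and every weight $\theta\ge0$, the virial functional localized by $\theta$ satisfies
\[
 \cK_\theta(f)\ge(1-\lambda)\Big(c\int\theta|f|^{p+1}-C\|\theta'f\|_{L^2}\Big).
\]
This is proved by applying the sharp Gagliardo--Nirenberg inequality after a mass-preserving change of variable. We take for $\theta$ the convolution of $|u|^2$ with a wide Gaussian and obtain
\[
 \int_0^\infty(1-\lambda(t))\|u(t)\|_{L^\infty}^{p+7}\,dt<\infty .
\]
So either $\|u(t)\|_{L^\infty}\to0$, which gives scattering, or $1-\lambda$ is integrable. Similarly, if $\lambda>1$, a global solution of finite variance must have $\lambda-1$ integrable. Both possibilities are excluded by Proposition~\ref{prop:flux}. The mass flux is controlled by the deviation of $\lambda$ from $1$, so integrability would keep the mass from escaping to infinity. This would produce an optimizer of an inequality that has none.

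Several ingredients come from earlier work. Interaction Morawetz estimates originate in \cite{CKSTT}, and their one-dimensional form in \cite{CGT09,PlVe09}. Their use with wide weights for focusing equations is due to Dodson \cite{Dod15} and to Dodson and Murphy \cite{DoMu18}. Dinh applied the latter method at the threshold for inverse-power potentials, but it left open the possibility that the solution approaches a soliton at spatial infinity; see \cite[Remark~1.4]{AHI}. The flux bound is a form of Banica's inequality \cite{Ban04}, which is used at the threshold in \cite{DuRo10,GuIn24}. Playing a bound on the speed of the soliton against its escape to infinity is the idea of \cite{DLR22,MMZ,GuIn24}, and Proposition~\ref{prop:flux} is a version of it without modulation. The concavity argument is Glassey's \cite{Gla77}. We have not seen Proposition~\ref{prop:key} elsewhere.

\subsection{Notation}

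We identify a function on $(0,\infty)$ with its even extension. \emph{Spatial integrals without limits are over $(0,\infty)$}, and convolutions are over $\R$. We set $q:=(p-1)/2>2$ and
\[
 M_*:=\int_\R Q^2,\qquad A_*:=\int_\R (Q')^2,\qquad N_*:=\int_\R Q^{p+1}.
\]
Multiplying the equation for $Q$ by $Q$ and by $xQ'$ gives
\begin{equation}\label{poho}
 A_*+M_*=N_*,\qquad A_*=\frac q{p+1}N_*.
\end{equation}
For $f\in H^1(0,\infty)$ we write
\[
 A(f):=\int|f'|^2,\qquad b(f):=|f(0)|^2,\qquad \lambda(f):=\Big(\frac1{N_*}\int|f|^{p+1}\Big)^{1/q}.
\]
We also put $j:=\im(\bar ff')$, and $v:=j/|f|$ where $f\ne0$, $v:=0$ elsewhere. Then
\begin{equation}\label{polar}
 j=|f|v,\qquad |f'|^2=(|f|')^2+v^2\quad\text{a.e.}
\end{equation}
The space $C_b^n$ consists of the $C^n$ functions on $[0,\infty)$ that are bounded together with their first $n$ derivatives.

\section{Preliminaries}

\subsection{Known facts}\label{sec:facts}

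\begin{enumerate}
\item[(F1)] \emph{Local theory} (\cite[Theorem~3.7.1]{Caz03}, \cite{FOO08}). Problem \eqref{NLS} has a unique maximal solution $u\in C(I;H^1)\cap C^1(I;H^{-1})$. It conserves $M$ and $E_\gamma$, and $\|u(t)\|_{H^1}\to\infty$ at a finite endpoint of $I$. By uniqueness, even data give even solutions.

\item[(F2)] \emph{Strichartz estimate} (\cite[Proposition~2.2]{HMZ07}). If $i\partial_tu+\Delta_\gamma u=F$ on $[T,T']$, then
\[
 \|u\|_{L^4(T,T';L^\infty)}\le C\big(\|u(T)\|_{L^2}+\|F\|_{L^1(T,T';L^2)}\big),
\]
with $C$ independent of $T$ and $T'$.

\item[(F3)] \emph{Variance} (\cite{LCFFKS08}). If $xu_0\in L^2$, then $J(t):=\|xu(t)\|_{L^2}^2$ belongs to $C^2(I)$ and $J''=8K_\gamma(u)$.

\item[(F4)] \emph{Sharp inequality on the line} (\cite{Nag41}; see also \cite{Wei83}). For $g\in H^1(\R)$,
\[
 \int_\R\big(|g'|^2+|g|^2\big)\ge N_*\Big(\frac1{N_*}\int_\R|g|^{p+1}\Big)^{\frac2{p+1}},
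\]
and equality holds only for constant multiples of translates of $Q$.
\end{enumerate}

\subsection{Reduction by scaling}

The map $u\mapsto\omega^{-1/(p-1)}u(t/\omega,x/\sqrt\omega)$ replaces $\gamma$ by $\gamma/\sqrt\omega$ and $Q_\omega$ by $Q$. It multiplies $M$, $E_\gamma$ and $K_\gamma$ by positive constants. We may therefore assume that
\[
 \omega=1,\qquad a:=|\gamma|/2\ge1.
\]
Since $\bar u(-t)$ is also a solution, it suffices to treat positive times. By \eqref{poho}, condition \eqref{ME} says that $u_0$ belongs to
\begin{equation}\label{E}
 \cE:=\Big\{f\in H^1(0,\infty):\ \int|f|^2=M_*,\ \ A(f)+a\,b(f)\le A_*+\frac2qA_*\big(\lambda(f)^q-1\big)\Big\}.
\end{equation}
This set is invariant under the flow. By \eqref{polar}, $f\in\cE$ implies $|f|\in\cE$.

\subsection{The Gagliardo--Nirenberg inequality}

The first lemma is the case $\omega=1$, $\gamma=-2$ of an inequality that is deduced in \cite{GuIn24} from a minimization problem. It has a direct proof.

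\begin{lemma}\label{lem:half}
Every nonzero $f\in H^1(0,\infty)$ satisfies
\[
 A(f)+\int|f|^2+b(f)>N_*\lambda(f)^{\frac{2q}{p+1}}.
\]
\end{lemma}

\begin{proof}
Let $g=f$ on $[0,\infty)$ and $g(x)=f(0)e^x$ for $x<0$. The left side equals $\int_\R(|g'|^2+|g|^2)$, and we apply (F4). If $f(0)\neq0$, then $\int_\R|g|^{p+1}>\int|f|^{p+1}$. If $f(0)=0$, then $g$ vanishes on a half-line, so (F4) is strict.
\end{proof}

A change of variable turns this into a weighted inequality.

\begin{lemma}\label{lem:weight}
Let $f\in H^1(0,\infty)$ with $\int|f|^2=M_*$, and let $k\in C_b^1$ with $\inf k>0$. Define $\ell>0$ by $N_*\ell^q=\int k^q|f|^{p+1}$. Then
\begin{equation}\label{weight}
 \int\Big|kf'+\frac12k'f\Big|^2+\ell\,k(0)\,b(f)>\ell^2A_*.
\end{equation}
In particular, taking $k=1$,
\begin{equation}\label{GN}
 A(f)+\lambda(f)b(f)>\lambda(f)^2A_*.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{weight} are homogeneous of degree two in $k$, so we may assume $\ell=1$. Put $y(x):=\int_0^xk^{-1}$ and define $g$ by $g(y(x)):=\sqrt{k(x)}f(x)$. Since $dy=dx/k$,
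\[
 \int|g|^2=M_*,\qquad\int|g|^{p+1}=\int k^q|f|^{p+1}=N_*,\qquad A(g)=\int\Big|kf'+\frac12k'f\Big|^2,
\]
and $b(g)=k(0)b(f)$. Lemma~\ref{lem:half} gives $A(g)+b(g)>N_*-M_*=A_*$.
\end{proof}

\subsection{Virial identity}

For real $\theta\in C_b^1$ we define
\[
 \cK_\theta(f):=\int\Big(\theta|f'|^2+\frac12\theta'\re(\bar ff')-\frac{A_*}{N_*}\theta|f|^{p+1}\Big)+\frac a2\theta(0)b(f).
\]
Note that $A_*/N_*=q/(p+1)<1/2$, and that $K_\gamma=2\cK_1$ on even functions. The following identities are standard. We include the computation because of the boundary term.

\begin{lemma}\label{lem:virial}
Let $u$ be an even solution of \eqref{NLS}. If $\phi\in C^1(\R)$ is real and $\phi,\phi'$ are bounded, then
\begin{equation}\label{mass}
 \frac d{dt}\int_\R\phi|u|^2=2\int_\R\phi'j.
\end{equation}
If $\Phi\in C_b^2$ is real and $\Phi(0)=0$, then
\begin{equation}\label{virial}
 \frac d{dt}\int\Phi j=2\cK_{\Phi'}(u).
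\end{equation}
\end{lemma}

\begin{proof}
For \eqref{mass}, pair the equation with $\phi u\in H^1$ and take imaginary parts.

For \eqref{virial}, let $F:=|u|^{p-1}u\in C(I;H^1)$, and let $u_n$ and $F_n$ be the images of $u$ and $F$ under $(1-\Delta_\gamma/n)^{-1}$. They converge to $u$ and $F$ in $H^1$, locally uniformly in time. Moreover $u_n\in C^1(I;H^1)\cap C(I;H^2(0,\infty))$, with $\partial_tu_n=i(u_n''+F_n)$ for $x>0$ and $u_n'(0+)=au_n(0)$. Integrating by parts and using $\Phi(0)=0$, we find
\begin{align*}
 \frac d{dt}\im\int\Phi\bar u_nu_n'
 &=-\re\int\overline{(u_n''+F_n)}\,(2\Phi u_n'+\Phi'u_n)\\
 &=\int\big(2\Phi'|u_n'|^2+\Phi''\re(\bar u_nu_n')\big)+a\Phi'(0)b(u_n)-\re\int\bar F_n(2\Phi u_n'+\Phi'u_n).
\end{align*}
Integrate in time, let $n\to\infty$, and use $\re\int\bar F(2\Phi u'+\Phi'u)=\frac{2q}{p+1}\int\Phi'|u|^{p+1}$.
\end{proof}

\section{Estimates at the threshold}

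\subsection{A localized virial inequality}

The following is the main estimate of the paper.

\begin{proposition}\label{prop:key}
Let $f\in\cE$ with $\lambda:=\lambda(f)<1$, and let $0\le\theta\in C_b^1$. Then
\[
 \cK_\theta(f)\ge(1-\lambda)\bigg\{c_0\int\theta|f|^{p+1}-C_0\Big(\int(\theta')^2|f|^2\Big)^{1/2}\bigg\},
\]
where $c_0:=(q-2)A_*/(2N_*)$ and $C_0:=\frac12\sqrt{(q-2)A_*}$.
\end{proposition}

\begin{proof}
Write $A=A(f)$ and $b=b(f)$.

\emph{Step 1: consequences of the energy condition.} Since $a\ge1$, \eqref{E} gives
\begin{equation}\label{D}
 A+b-\lambda^2A_*\le A_*D,\qquad D:=2\int_\lambda^1(s-s^{q-1})\,ds.
\end{equation}
By concavity, $s-s^{q-1}\le(q-2)(1-s)$, so that
\begin{equation}\label{Dsmall}
 D\le(q-2)(1-\lambda)^2.
\end{equation}
Subtracting \eqref{GN} from \eqref{D} gives $(1-\lambda)b\le A_*D\le2A_*\int_\lambda^1(1-s^{q-2})\,ds$. On $[\lambda,1]$, the derivative of $s^{q-2}$ is at least $(q-2)\lambda^{q-2}$. Hence
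\begin{equation}\label{B}
 B:=A_*-\frac b2\ge\frac{A_*}{1-\lambda}\int_\lambda^1s^{q-2}\,ds\ge A_*\lambda^{q-2}\Big(1+\frac{q-2}2(1-\lambda)\Big)>0.
\end{equation}

\emph{Step 2: splitting off the main term.} Consider the linear functional
\[
 \cR(\eta):=\int\Big(\eta|f'|^2+\frac12\eta'\re(\bar ff')\Big)+\frac b2\eta(0)-\frac{B\lambda^{2-q}}{N_*}\int\eta|f|^{p+1},\qquad\eta\in C_b^1.
\]
By \eqref{B} and $a\ge1$,
\begin{equation}\label{split}
 \cK_\theta(f)\ge\cR(\theta)+c_0(1-\lambda)\int\theta|f|^{p+1}.
\end{equation}
By \eqref{D} and \eqref{Dsmall},
\begin{equation}\label{R1}
 \cR(1)=A+\frac{1+\lambda^2}2b-\lambda^2A_*\le4C_0^2(1-\lambda)^2.
\end{equation}

\emph{Step 3: the remainder.} Let $k$ and $\ell$ be as in Lemma~\ref{lem:weight}. H\"older's inequality gives $\int k^2|f|^{p+1}\le N_*\ell^2\lambda^{q-2}$. Using $B>0$ and then \eqref{weight}, we get
\[
 \cR(k^2)+\frac14\int(k')^2|f|^2
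 \ge\int\Big|kf'+\frac12k'f\Big|^2+\frac b2k(0)^2-B\ell^2
 \ge\frac b2\big(k(0)-\ell\big)^2\ge0.
\]
Now take $k=\sqrt{\theta+s}$ with $s>0$. Then $\cR(k^2)=\cR(\theta)+s\cR(1)$ and $(k')^2\le(\theta')^2/(4s)$. Together with \eqref{R1}, this yields
\[
 \cR(\theta)\ge-4C_0^2(1-\lambda)^2s-\frac1{16s}\int(\theta')^2|f|^2.
\]
Optimizing in $s$ gives $\cR(\theta)\ge-C_0(1-\lambda)\big(\int(\theta')^2|f|^2\big)^{1/2}$. We conclude by \eqref{split}.
\end{proof}

\subsection{Variational structure}

\begin{lemma}\label{lem:sign}
Let $f\in\cE$ and $\lambda=\lambda(f)$. Then $\lambda\neq1$, and the following hold.
\begin{enumerate}
\item If $\lambda<1$, then $K_\gamma(f)>0$ and $A(f)\le A_*$.
\item If $\lambda>1$, then $K_\gamma(f)\le-2(1-\frac2q)A_*(\lambda^q-1)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda=1$, then \eqref{E} gives $A(f)+b(f)\le A_*$, contradicting \eqref{GN}. Part (1) follows from Proposition~\ref{prop:key} with $\theta=1$ and from \eqref{E}. For (2), insert \eqref{E} into $\cK_1(f)=A(f)+\frac a2b(f)-A_*\lambda^q$.
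\end{proof}

Let $u$ be a solution with $u_0\in\cE$, and write $\lambda(t):=\lambda(u(t))$. This function is continuous and never equals $1$. Thus, if $K_\gamma(u_0)>0$, then $\lambda(t)<1$ throughout, so $u$ is bounded in $H^1$ and global. If $K_\gamma(u_0)<0$, then $\lambda(t)>1$ throughout.

\subsection{The mass flux}

\begin{proposition}\label{prop:flux}
If $u_0\in\cE$ and $u$ exists on $[0,\infty)$, then $\int_0^\infty|\lambda(t)^q-1|\,dt=\infty$.
\end{proposition}

\begin{proof}
Put $\sigma:=\lambda(t)^q$ and $r:=2/(p+1)$. By \eqref{E}, \eqref{poho} and Lemma~\ref{lem:half} applied to $|u|$,
\[
 A(u)+M_*+b(u)\le N_*\big(1+r(\sigma-1)\big),\qquad A(|u|)+M_*+b(u)\ge N_*\sigma^r.
\]
Subtracting and using \eqref{polar}, we obtain
\[
 \int v^2\le N_*\big(1+r(\sigma-1)-\sigma^r\big)\lesssim(\sigma-1)^2.
\]
The last bound holds for all $\sigma\geq0$, since the bracket has a double zero at $\sigma=1$ and grows linearly. By the Cauchy--Schwarz inequality, $\int|j|\lesssim|\lambda(t)^q-1|$.

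Suppose that $\lambda^q-1$ is integrable. Apply \eqref{mass} with $\phi=\chi(|x|/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. This gives
\begin{equation}\label{tight}
 \sup_{t\ge0}\int_{2R}^\infty|u(t)|^2\le\int_R^\infty|u_0|^2+\frac CR\longrightarrow0\qquad(R\to\infty).
\end{equation}
Choose $t_n$ with $\lambda(t_n)\to1$. By \eqref{E}, $u(t_n)$ is bounded in $H^1$, so a subsequence converges to some $f$ weakly in $H^1$ and locally uniformly. By \eqref{tight} it converges in $L^2$, and hence in $L^{p+1}$. Therefore $f\in\cE$ and $\lambda(f)=1$, contrary to Lemma~\ref{lem:sign}.
\end{proof}

\section{Proof of scattering}

\subsection{An interaction Morawetz estimate}

For $L\ge1$, let $w(x):=e^{-x^2/L^2}$.

\begin{lemma}\label{lem:pos}
There exist $L\ge1$ and $c>0$, depending only on $p$, with the following property. If $0\le f\in\cE$, $\lambda:=\lambda(f)<1$ and $\theta:=w*f^2$, then
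\[
 \cK_\theta(f)\ge c(1-\lambda)\|f\|_{L^\infty}^{p+7}.
\]
Moreover,
\begin{equation}\label{compare}
 \|f\|_{L^\infty}^{p+3}\lesssim\lambda^q\lesssim\|f\|_{L^\infty}^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=\|f\|_{L^\infty}$. Since $A(f)\le A_*$, we have $m\lesssim1$ and $|f(x)-f(y)|^2\le A_*|x-y|$ for $x,y\ge0$. Thus $f\ge m/2$ on an interval of length $m^2/(4A_*)$ in $(0,\infty)$. This gives the first bound in \eqref{compare}, and the second follows from $\int f^2=M_*$. On the same interval $\theta\gtrsim m^4$, uniformly in $L\ge1$. Hence
\begin{equation}\label{lower}
 \int\theta f^{p+1}\ge c_1m^{p+7},
\end{equation}
with $c_1>0$ depending only on $p$. Define $m_0$ by $9M_*^2m_0^{p-5}=1$.

\emph{Case $m\ge m_0$.} We have $|\theta'|\le2M_*\|w'\|_{L^\infty}\lesssim1/L$. Fix $L$, depending only on $p$, so large that $C_0\big(\int(\theta')^2f^2\big)^{1/2}\le\frac12c_0c_1m_0^{p+7}$. The claim then follows from Proposition~\ref{prop:key} and \eqref{lower}.

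\emph{Case $m\le m_0$.} Let $X:=\int\theta(f')^2$. By evenness, we also have $X=\int f^2\,\big(w*(f')^2\big)$. Since $\theta'=2w*(ff')$, the Cauchy--Schwarz inequality gives $|(\sqrt\theta)'|^2\le w*(f')^2$. Consequently
\[
 \sup\sqrt\theta f^2\le\int\Big(2\sqrt\theta f|f'|+|(\sqrt\theta)'|f^2\Big)\le3\sqrt{M_*X},
\]
and therefore
\[
 \int\theta f^{p+1}\le m^{p-5}M_*\sup\theta f^4\le9M_*^2m^{p-5}X\le X.
\]
Next, because the Fourier transform of $w$ is positive,
\[
 \int\theta'ff'=\frac14\int_\R\big(w*(f^2)'\big)(f^2)'\ge0.
\]
The boundary term of $\cK_\theta$ is nonnegative too. Thus
\[
 \cK_\theta(f)\ge X-\frac12\int\theta f^{p+1}\ge\frac12\int\theta f^{p+1},
\]
and \eqref{lower} completes the proof.
\end{proof}

\begin{proposition}\label{prop:mor}
If $u_0\in\cE$ and $K_\gamma(u_0)>0$, then
\[
 \int_0^\infty(1-\lambda(t))\|u(t)\|_{L^\infty}^{p+7}\,dt<\infty.
\]
\end{proposition}

\begin{proof}
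Take $L$ from Lemma~\ref{lem:pos}, and set
\[
 W(x):=\int_0^xw,\qquad\Phi:=W*|u|^2,\qquad\theta:=\Phi'=w*|u|^2,\qquad P(t):=\int\Phi j.
\]
Since $W$ is bounded and $u$ is bounded in $H^1$, the function $P$ is bounded. Since $W$ is odd and $|u|^2$ is even, $\Phi(t,0)=0$. By \eqref{mass}, $\partial_t\Phi=-2w*j$. As $j$ is continuous in time with values in $L^1$, the function $\Phi$ is $C^1$ in time with values in $C_b^2$. The product rule, \eqref{virial} and \eqref{polar} now give
\[
 \frac12\frac{dP}{dt}=\cK_\theta(u)-\int(w*j)j=\cK_\theta(|u|)+\int\theta v^2-\int(w*j)j.
\]
By evenness, the last two terms together equal
\[
 \frac14\iint_{\R^2}w(x-y)\big(|u(y)|v(x)-|u(x)|v(y)\big)^2\,dx\,dy\ge0.
\]
Lemma~\ref{lem:pos} applied to $|u(t)|$ gives $dP/dt\ge2c(1-\lambda)\|u\|_{L^\infty}^{p+7}$. It remains to integrate in time.
\end{proof}

\subsection{Decay and scattering}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
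The solution is global and bounded in $H^1$, and by the equation $\partial_tu$ is bounded in $H^{-1}$. By interpolation, $u$ is uniformly continuous with values in $L^{p+1}$, so $\lambda$ is uniformly continuous. Proposition~\ref{prop:mor} and \eqref{compare} show that $(1-\lambda)\lambda^{(p+7)/2}$ is integrable on $[0,\infty)$. Being uniformly continuous, it tends to $0$. Hence, by continuity, either $\lambda(t)\to1$ or $\lambda(t)\to0$.

In the first case $1-\lambda$ is integrable, and so is $1-\lambda^q\le q(1-\lambda)$. This contradicts Proposition~\ref{prop:flux}. Therefore $\lambda(t)\to0$, and $\|u(t)\|_{L^\infty}\to0$ by \eqref{compare}.

Given $\varepsilon>0$, choose $T$ with $\|u(t)\|_{L^\infty}\le\varepsilon$ for $t\ge T$, and put $Z(T'):=\|u\|_{L^4(T,T';L^\infty)}$. By (F2) and conservation of mass,
\[
 Z(T')\le C\big(1+\varepsilon^{p-5}Z(T')^4\big),
\]
with $C$ independent of $\varepsilon$, $T$ and $T'$. The function $Z$ is continuous and $Z(T)=0$. Since $p>5$, for small $\varepsilon$ it follows that $Z(T')\le2C$ for all $T'\ge T$. Thus
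\[
 \int_0^\infty\big\||u|^{p-1}u\big\|_{H^1}\,dt\lesssim\int_0^\infty\|u\|_{L^\infty}^4\,dt<\infty.
\]
The group $e^{it\Delta_\gamma}$ is uniformly bounded on its form domain $H^1$. By Duhamel's formula, $u$ scatters forward in time, with
\[
 u_+=u_0+i\int_0^\infty e^{-is\Delta_\gamma}(|u|^{p-1}u)(s)\,ds.\qedhere
\]
\end{proof}

\section{Proof of blow-up}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Suppose that $u$ exists on $[0,\infty)$. Then $\lambda(t)>1$ for all $t\geq0$. By (F3) and Lemma~\ref{lem:sign},
\[
 J''(t)\le-c\big(\lambda(t)^q-1\big)<0
\]
for some $c>0$. A nonnegative concave function on $[0,\infty)$ is nondecreasing, so $J'\ge0$. Hence, for every $T>0$,
\[
 c\int_0^T\big(\lambda(t)^q-1\big)\,dt\le J'(0)-J'(T)\le J'(0).
\]
This contradicts Proposition~\ref{prop:flux}.
\end{proof}

\end{document}
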